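\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newfont{\cyrrlarge}{wncyr10}
\def\Sha{\mbox{\cyrrlarge Sh}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qp}{\Q_p}
\newcommand{\Fp}{{\bf F}_p}
\newcommand{\Qn}{\Q_n}
\newcommand{\hE}{\hat{E}}
\newcommand{\maps}{\longrightarrow}
\newcommand{\dual}{\wedge}
\DeclareMathOperator{\Tam}{Tam}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\cores}{cor}

\title{A Short Proof of a Theorem of Kurihara and Pollack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that an elliptic curve $E/\Q$ is supersingular at an odd prime $p$,
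that its $p$-Selmer group vanishes, and that $p$ divides none of its Tamagawa
numbers. Pollack, following Kurihara, determined the $p$-part of the
Tate-Shafarevich group of $E$ over each layer of the cyclotomic
$\Zp$-extension. We give a short proof that takes place in a single layer.
It needs neither Iwasawa theory over the infinite extension nor Honda's
classification of formal groups. The required local points come directly from
the characteristic equation of Frobenius.
\end{abstract}

\maketitle

\section{Introduction}

Fix an elliptic curve $E/\Q$ and an odd prime $p$ at which $E$ has good
supersingular reduction, so that $p$ divides $a_p = p+1-\#\widetilde{E}(\Fp)$.
Write $\Qn$ for the layer of degree $p^n$ in the cyclotomic $\Zp$-extension of
$\Q$. Kurihara \cite{Kurihara} computed $\Sha(E/\Qn)[p^\infty]$ by means of
Kato's Euler system, assuming that $L(E,1)/\Omega_E$ is a $p$-adic unit and that
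the mod $p$ representation is surjective. Pollack \cite[Theorem 1.1]{Pollack}
then obtained the theorem below, whose hypotheses are purely algebraic. The
purpose of this note is to simplify its proof.

We need some notation. Put $G_n = \Gal(\Qn/\Q)$, $\Lambda_n = \Zp[G_n]$ and
$\Lambda = \Zp[[T]]$, and let
$$
\omega_m = (1+T)^{p^m}-1, \qquad
\Phi_m = \omega_m/\omega_{m-1} \quad (m \geq 1), \qquad \Phi_0 = 1.
$$
Sending $1+T$ to a generator of $G_n$ identifies $\Lambda/(\omega_n)$ with
$\Lambda_n$. Let $J_n^+$ (resp.\ $J_n^-$) be the ideal of elements of
$\Lambda_n$ that vanish at all characters of $G_n$ of order $p^m$ with
$m \geq 1$ even (resp.\ odd). Pontrjagin duals are written $M^\dual$ and carry
the contragredient action.

\begin{thm}
\label{thm:main}
With $E$ and $p$ as above, suppose that $E(\Q)$ is finite, that
$p \nmid \Tam(E/\Q)$ and that $\Sha(E/\Q)[p]=0$. Then the following hold for
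every $n \geq 0$.
\begin{enumerate}
\item The group $E(\Qn)$ is finite.
\item The group $\Sha(E/\Qn)[p^\infty]$ has order $p^{e_n}$, where $e_0=e_1=0$ and
$$
e_n =
\begin{cases}
p^{n-1} + p^{n-3} + \cdots + p - \frac{n}{2} & \text{if $n \geq 2$ is even,} \\
p^{n-1} + p^{n-3} + \cdots + p^2 - \frac{n-1}{2} & \text{if $n \geq 3$ is odd.}
\end{cases}
$$
\item If $a_p=0$, there is an isomorphism of $\Lambda_n$-modules
$$
\Sha(E/\Qn)[p^\infty]^\dual \cong \Lambda_n/(J_n^+ + J_n^-).
$$
\end{enumerate}
\end{thm}

\begin{remark}
We have spelled out two conventions of \cite{Pollack}. Part 2 concerns only the
$p$-primary part of $\Sha$, and the parity in the definition of $J_n^\pm$ is that
of the exponent $m$. The trivial character imposes no condition, as is forced by
$e_1=0$. Parts 1 and 2 include the case $p=3$, $a_3 = \pm 3$.
\end{remark}

We keep Pollack's plan, which goes back to Perrin-Riou \cite{PR}: the dual
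Selmer group is presented as the cokernel of a map from the formal group $\hE$
to $\Lambda_n$. Each of the three steps needed to carry it out becomes simpler.

First, the map is obtained in \cite{Pollack} by descent from the infinite
extension, using Mazur's control theorem, Hazewinkel's theorem on universal
norms and Schneider's bound for the $\Lambda$-rank. We construct it over $\Qn$
from inflation-restriction and the Euler characteristic formula.

Second, \cite{Pollack} quotes Kobayashi's theorem on generators of $\hE$
\cite[\S 8]{Kobayashi}, with modifications when $a_p \neq 0$. That theorem is
proved by passing, through Honda theory, to an auxiliary formal group with an
explicit logarithm. We prove it in about a page, on $\hE$ itself and for all
$a_p$ divisible by $p$. A single surjectivity statement (Lemma \ref{lemma:delta})
shows both that the points exist and that they generate.

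Third, the cokernel is computed in \cite{Pollack} with a theory of $\mu$ and
$\lambda$-invariants for the rings $\Lambda_n$, which have zero divisors. We lift
the trace relations to exact identities in the factorial ring $\Lambda$ and
cancel common factors. Part 2 then follows from the Euclidean algorithm, and
part 3 can be read off without comparing orders.

Several of the ideas are older. The formula for $e_n$, and generators of $\hE$
with the trace relations used here, were announced without proof by Nasybullin
\cite{Nasybullin}. Such points were constructed in \cite{PR}, \cite{Kobayashi}
and \cite{Sprung}, and for other $\Zp$-extensions by Iovita and Pollack
\cite{IP}, who extend Theorem \ref{thm:main} to number fields in which $p$ splits
completely. Our operator $\delta$ is the elliptic analogue of Coleman's
$(1-\varphi/p)\log$ \cite{Coleman}. Its integrality is Honda's congruence
\cite{Honda}, and operators of this kind are central to Perrin-Riou's work. The
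arguments of section \ref{section:selmer} are finite-level forms of standard ones
(see \cite{Greenberg}). The recurrence of section \ref{section:quotients} is the
one behind Sprung's matrices \cite{Sprung}, and the induction there is the
counterpart in $\Lambda$ of \cite[Lemma 5.2]{Pollack}. The proof relies on none
of these works, only on textbook results from \cite{Milne} and \cite{Silverman}
that are stated below.

Section \ref{section:selmer} treats the Selmer group and section
\ref{section:formal} the formal group. Section \ref{section:quotients} contains
the computation in $\Lambda$, and section \ref{section:main} combines the three.
Throughout, $n$ is fixed and the hypotheses of Theorem \ref{thm:main} are in force.

\section{Selmer groups}
\label{section:selmer}

We use three facts from Galois cohomology. In the first two, $L$ is a finite
extension of some $\Q_\ell$.
\begin{itemize}
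\item[(A)] \emph{Local duality} \cite[I.3.4]{Milne}. There is a perfect,
Galois-invariant pairing $E(L) \times H^1(L,E) \to \Q/\Z$. Inclusion of points is
adjoint to corestriction.
\item[(B)] \emph{Unramified classes} \cite[I.3.8]{Milne}. The order of
$H^1(L^{\rm ur}/L,E(L^{\rm ur}))$ is the Tamagawa number of $E/L$.
\item[(C)] \emph{Euler characteristic} \cite[I.5.1]{Milne}. Let $K$ be a totally
real number field, and let $K_\Sigma$ be its maximal extension unramified outside
the set $\Sigma$ of places that are bad for $E$ or divide $p\infty$. The orders
$h^i$ of the groups $H^i(K_\Sigma/K,E[p^j])$ satisfy
$h^1 = h^0 h^2 p^{j[K:\Q]}$.
\end{itemize}

Let $k_n$ be the completion of $\Qn$ at its only prime above $p$. It is totally
ramified over $\Qp$, with group $G_n$. As $p \nmid \#\widetilde{E}(\Fp)$, the
kernel of reduction $\hE(k_n)$ has index prime to $p$ in $E(k_n)$. By (A), it is
therefore dual to $H^1(k_n,E)[p^\infty]$. The group $\hE(\Qp) \cong \Zp$ has no
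$p$-torsion and $G_n$ is a $p$-group, so $\hE(k_n)$ has no $p$-torsion either. In
particular $E(\Qn)[p]=0$.

Define
$$
S_n = \ker \Big( H^1(\Qn,E[p^\infty]) \maps \prod_{v \nmid p} H^1(\Q_{n,v},E) \Big),
\qquad X_n = S_n^\dual.
$$
Archimedean places impose no condition, since $p$ is odd. The Selmer group
$\Sel_p(E/\Qn)$ is the kernel of $S_n \to H^1(k_n,E)[p^\infty]$. Duality thus gives
an exact sequence of $\Lambda_n$-modules
\begin{equation}
\label{eqn:seq}
\hE(k_n) \stackrel{F}{\maps} X_n \maps \Sel_p(E/\Qn)^\dual \maps 0.
\end{equation}
Our hypotheses imply that $\Sel_p(E/\Q)=0$. Let
$N = \Phi_1 \cdots \Phi_n = \omega_n/T$, whose image in $\Lambda_n$ is
$\sum_{\sigma \in G_n} \sigma$.

\begin{prop}
\label{prop:global}
We have $X_n \cong \Lambda_n$ and $F(\hE(\Qp)) = N X_n$.
\end{prop}

\begin{proof}
\emph{The module $X_n$ is cyclic.} Since $E(\Qn)[p]=0$, restriction is an
isomorphism from $H^1(\Q,E[p^\infty])$ onto $H^1(\Qn,E[p^\infty])^{G_n}$. Suppose
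that a class restricts into $S_n$. For $\ell \neq p$, its image in
$H^1(\Q_\ell,E)$ has $p$-power order and is split by an unramified extension. This
image is zero by (B), because $p \nmid \Tam(E/\Q)$. So restriction identifies
$S_0$ with $S_n^{G_n}$, and $X_n/TX_n \cong X_0$. By (\ref{eqn:seq}) over $\Q$,
the group $X_0$ is a quotient of $\hE(\Qp) \cong \Zp$. Nakayama's lemma for
compact modules shows that $X_n$ is a quotient of $\Lambda_n$.

\emph{The module $X_n$ is free.} Take $K = \Qn$ and
$H = H^1(K_\Sigma/K,E[p^\infty])$. By (B), classes in $H$ vanish in $H^1(K_v,E)$
for $v \notin \Sigma$. If $v$ lies above a prime $\ell \neq p$, then $E(K_v)$ has
an open pro-$\ell$ subgroup, so $H^1(K_v,E)[p^\infty]$ is finite by (A). Hence
$H \cap S_n$ has finite index $d$ in $H$. As $E(K)[p]=0$, the group
$H^1(K_\Sigma/K,E[p^j])$ injects into $H[p^j]$, and (C) gives
$$
\#(X_n/p^jX_n) = \# S_n[p^j] \geq p^{jp^n}/d \qquad \text{for all } j.
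$$
Thus $X_n$ has $\Zp$-rank at least $p^n$, and the surjection
$\Lambda_n \to X_n$ is an isomorphism.

\emph{The image of $\hE(\Qp)$.} Let $s \in S_n$. The corestriction $\cores s$
restricts to $Ns \in S_n^{G_n}$, so it lies in $S_0$. By (A), $s$ annihilates
$F(\hE(\Qp))$ if and only if $\cores s$ lies in $\Sel_p(E/\Q)=0$. Restriction being
injective, this is equivalent to $Ns=0$, that is, to $s$ annihilating $NX_n$.
The closed subgroups $F(\hE(\Qp))$ and $NX_n$ have the same annihilator, so they
are equal.
\end{proof}

\section{Formal groups}
\label{section:formal}

Let $\log$ denote the logarithm of the formal group $\hE$ over $\Zp$. It has the
form $z + \sum_{j \geq 2} \alpha_j z^j/j$ with $\alpha_j \in \Zp$. On points over a
finite extension of $\Qp$ its kernel is the torsion subgroup, and it maps
$\hE(\Qp)$ isomorphically onto $p\Zp$ \cite[IV.5--6]{Silverman}. The Frobenius
endomorphism $\pi$ of $\widetilde{E}$ acts on the formal parameter by
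$z \mapsto z^p$ and satisfies $\pi^2 - a_p\pi + p = 0$ \cite[V.2.3.1]{Silverman}.

Put $A = \Zp[[t]]$, and let $\hE(A)$ be the ideal $(p,t)$ with the group law
$\oplus$ of $\hE$. The substitution $(\varphi f)(t) = f((1+t)^p-1)$ is an
endomorphism of $\hE(A)$ with $\varphi f \equiv f^p \pmod p$. By the equation for
$\pi$, the element $\varphi^2 f \ominus [a_p] \varphi f \oplus [p] f$ lies in $pA$.
Since $\log$ maps $pA$ into itself, we obtain a homomorphism
$$
\delta : \hE(A) \maps A, \qquad
\delta f = \tfrac{1}{p} \log \big( \varphi^2 f \ominus [a_p] \varphi f \oplus [p] f \big).
$$

\begin{lemma}
\label{lemma:delta}
The map $\delta$ is surjective.
\end{lemma}

\begin{proof}
On constants, $\delta$ is $\frac{p+1-a_p}{p} \log$, which maps $\hE(\Qp)$ onto
$\Zp$. Now let $f \in t^jA$ with $j \geq 1$. On such series, modulo $t^{j+1}$, the
group law is addition, $\log$ is the identity and $\varphi$ is multiplication by
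$p^j$. Therefore
$$
\delta f \equiv (1 - a_p p^{j-1} + p^{2j-1}) f \pmod{t^{j+1}},
$$
and the factor is a unit because $p \mid a_p$. Any equation $\delta f = g$ can
thus be solved one coefficient at a time, by a $t$-adically convergent sum
$f = f_0 \oplus f_1 t \oplus f_2 t^2 \oplus \cdots$ with $f_0 \in p\Zp$ and
$f_j \in \Zp$.
\end{proof}

Let $r = p^{n+1}$ and let $\zeta$ generate $\mu_r$. For each function
$h : \mu_r \to \Qp(\zeta)$, there is exactly one function
$l : \mu_r \to \Qp(\zeta)$ with
\begin{equation}
\label{eqn:rec}
l(\xi) - \frac{a_p}{p}\, l(\xi^p) + \frac{1}{p}\, l(\xi^{p^2}) = h(\xi)
\qquad (\xi \in \mu_r).
\end{equation}
Indeed, the equation at $\xi=1$ determines $l(1)$, and the other values follow by
induction on the order of $\xi$. Let $c$ be the solution for $h(\xi)=\xi$. It is
Galois equivariant by uniqueness, and $c(1) = p/(p+1-a_p)$. If $\eta \in \mu_{r/p}$,
the $p$-th roots of $\eta$ add up to zero, so summing (\ref{eqn:rec}) over them
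gives
\begin{equation}
\label{eqn:hecke}
\sum_{\xi^p = \eta} c(\xi) = a_p\, c(\eta) - c(\eta^p).
\end{equation}

\begin{lemma}
\label{lemma:span}
The group $\log \hE(\Qp(\zeta))$ is the $\Zp$-span of the $c(\xi)$ with
$\xi \in \mu_r$.
\end{lemma}

\begin{proof}
Given $f \in \hE(A)$, use Weierstrass division to write
$$
\delta f \equiv \sum_{i=0}^{r-1} b_i (1+t)^i \pmod{(1+t)^r-1}, \qquad b_i \in \Zp.
$$
Since $(\varphi f)(\xi-1) = f(\xi^p-1)$, the function $\xi \mapsto \log f(\xi-1)$
solves (\ref{eqn:rec}) for $h(\xi) = (\delta f)(\xi-1) = \sum b_i \xi^i$. So does
$\xi \mapsto \sum b_i c(\xi^i)$. By uniqueness,
$$
\log f(\zeta-1) = \sum_{i=0}^{r-1} b_i\, c(\zeta^i).
$$
As $f$ varies, $f(\zeta-1)$ runs through the whole maximal ideal of $\Zp[\zeta]$.
By Lemma \ref{lemma:delta}, $(b_i)$ runs through all of $\Zp^r$.
\end{proof}

We can now deduce the description of $\hE(k_n)$ due to Kobayashi. Set
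$k_{-1} = \Qp$.

\begin{prop}
\label{prop:local}
There are points $c_m \in \hE(k_m)$, for $-1 \leq m \leq n$, such that
\begin{enumerate}
\item the $c_m$ generate $\hE(k_n)$ over $\Lambda_n$;
\item $\Phi_m c_m = a_p c_{m-1} - c_{m-2}$ for $1 \leq m \leq n$;
\item each of $c_{-1}$ and $c_0$ generates $\hE(\Qp)$.
\end{enumerate}
\end{prop}

\begin{proof}
As $\hE(k_n)$ is torsion-free, we may identify it with its image under $\log$.
Let $\Tr$ be the trace from $\Qp(\zeta)$ to $k_n$. This extension has degree $p-1$,
a unit in $\Zp$, so $\Tr$ maps $\log \hE(\Qp(\zeta))$ onto $\hE(k_n)$. Put
$\zeta_m = \zeta^{p^{n-m}}$, a root of unity of order $p^{m+1}$, and
$c_m = \Tr c(\zeta_m)$. Every element of $\mu_r$ is conjugate to some $\zeta_m$, so
Lemma \ref{lemma:span} shows that the $c_m$ lie in $\hE(k_n)$ and generate it.
Moreover, $c_m$ is defined over $k_n \cap \Qp(\zeta_m) = k_m$.

For $m \geq 1$, the conjugates of $\zeta_m$ over $\Qp(\zeta_{m-1})$ are the $p$-th
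roots of $\zeta_{m-1}$, and $\Phi_m$ acts on $k_m$ as the trace to $k_{m-1}$. Part 2
is therefore $\Tr$ applied to (\ref{eqn:hecke}) with $\eta = \zeta_{m-1}$.
Finally, $c_{-1} = (p-1)c(1)$, and (\ref{eqn:hecke}) with $\eta=1$ gives
$c_0 = (a_p-2)c(1)$. Both generate $p\Zp$, since $p$ is odd and divides $a_p$.
\end{proof}

\section{Quotients of $\Lambda$}
\label{section:quotients}

For $m \geq -1$, let $\Pi_m = \Phi_{m-1}\Phi_{m-3}\cdots$, where only positive
indices are taken, and let $q_m = \deg \Pi_m$. Modulo $p$ we have
$\Pi_m \equiv T^{q_m}$. Since $\Pi_{m-1}\Pi_m = \Phi_1 \cdots \Phi_{m-1}$,
\begin{equation}
\label{eqn:q}
q_{m-1} + q_m = p^{m-1}-1 \qquad (m \geq 1).
\end{equation}
Adding in pairs, with $q_0=q_1=0$, gives $q_1 + \cdots + q_n = e_n$.

\begin{prop}
\label{prop:algebra}
Let $P_{-1}, P_0, \ldots, P_n \in \Lambda$. Suppose that $P_{-1}$ and $P_0$ are
units and that
\begin{equation}
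\label{eqn:P}
P_m = a_p P_{m-1} - \Phi_{m-1} P_{m-2} \qquad (1 \leq m \leq n).
\end{equation}
Put $I_m = (P_m, \Phi_m P_{m-1})$ for $0 \leq m \leq n$. Then $\Lambda/I_n$ has
order $p^{e_n}$. If $a_p=0$, then $I_n = (\Pi_n,\Pi_{n+1})$.
\end{prop}

\begin{proof}
By induction, $P_m \equiv u_m \Pi_m \pmod{a_p \Lambda}$ with $u_m$ a unit. When
$a_p=0$ this is an equality, and the last assertion follows.

Let $1 \leq m \leq n$. The ring $\Lambda/(\Phi_m) \cong \Zp[\mu_{p^m}]$ is a discrete
valuation ring with uniformizer $T$ and residue field $\Fp$. In it, $p$ has
valuation $p^{m-1}(p-1)$, which exceeds $q_m$ by (\ref{eqn:q}). Since
$P_m \equiv u_m T^{q_m} \pmod p$, the image of $P_m$ has valuation $q_m$. Hence
the prime element $\Phi_m$ does not divide $P_m$, and $\Lambda/(P_m,\Phi_m)$ has
order $p^{q_m}$.

By (\ref{eqn:P}) we have $I_{m-1} = (P_m,P_{m-1})$, so there is an exact sequence
$$
0 \maps \Lambda/I_{m-1} \stackrel{\Phi_m}{\maps} \Lambda/I_m \maps
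\Lambda/(P_m,\Phi_m) \maps 0.
$$
To see the injectivity, suppose that $\Phi_m f = \alpha P_m + \beta \Phi_m P_{m-1}$.
Then $\Phi_m$ divides $\alpha$, and cancelling it gives $f \in (P_m,P_{m-1})$.
As $I_0 = \Lambda$, the order of $\Lambda/I_n$ is $p^{q_1+\cdots+q_n} = p^{e_n}$.
\end{proof}

\section{Main argument}
\label{section:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Identify $X_n$ with $\Lambda/(\omega_n)$ by Proposition \ref{prop:global}. Choose
any lifts $y_n, y_{n-1} \in \Lambda$ of $F(c_n)$ and $F(c_{n-1})$, and define
$y_{n-2}, \ldots, y_{-1}$ by descending induction:
\begin{equation}
\label{eqn:y}
y_{m-2} = a_p y_{m-1} - \Phi_m y_m \qquad (m = n, \ldots, 1).
\end{equation}
Every $y_m$ lies in $(y_n,y_{n-1})$, and it lifts $F(c_m)$ by part 2 of Proposition
\ref{prop:local}. Part 1 of that proposition and (\ref{eqn:seq}) now give
$$
\Sel_p(E/\Qn)^\dual \cong \Lambda/(\omega_n, y_n, y_{n-1}).
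$$

For $m \geq 0$ the point $c_m$ is killed by $\omega_m$, so $\omega_n$ divides
$\omega_m y_m$. Likewise $\omega_n$ divides $\omega_0 y_{-1}$. Recalling that
$\Phi_0=1$, we may write
$$
y_m = \Phi_{m+1} \cdots \Phi_n P_m \qquad (-1 \leq m \leq n)
$$
with $P_m \in \Lambda$. Dividing (\ref{eqn:y}) by $\Phi_m \cdots \Phi_n$ yields
(\ref{eqn:P}). By Proposition \ref{prop:global} and part 3 of Proposition
\ref{prop:local}, each of $y_{-1} = NP_{-1}$ and $y_0 = NP_0$ generates
$N\Lambda/\omega_n\Lambda \cong \Lambda/(T)$. So $P_{-1}$ and $P_0$ are units. In
particular $\omega_n = TN$ is a multiple of $y_0$, and therefore
$$
\Sel_p(E/\Qn)^\dual \cong \Lambda/(y_n,y_{n-1}) = \Lambda/(P_n, \Phi_n P_{n-1}).
$$

By Proposition \ref{prop:algebra}, this group has order $p^{e_n}$. The divisible
subgroup $E(\Qn) \otimes \Qp/\Zp$ of $\Sel_p(E/\Qn)$ must then vanish. Hence
$E(\Qn)$ is finite, by the Mordell--Weil theorem, and
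$\Sel_p(E/\Qn) \cong \Sha(E/\Qn)[p^\infty]$. This proves parts 1 and 2.

If $a_p=0$, Proposition \ref{prop:algebra} identifies the dual of this group with
$\Lambda/(\Pi_n,\Pi_{n+1})$. For $1 \leq m \leq n$, an element of $\Lambda$ vanishes
at the characters of order $p^m$ exactly when it is divisible by $\Phi_m$. The
$\Phi_m$ are distinct primes of $\Lambda$, so the preimages of $J_n^+$ and $J_n^-$
in $\Lambda$ are $(\Pi_n)$ and $(\Pi_{n+1})$, in some order. This proves part 3.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Coleman}
R.~Coleman, \emph{Division values in local fields}, Invent. Math. \textbf{53}
(1979), 91--116.

\bibitem{Greenberg}
R.~Greenberg, \emph{Iwasawa theory for elliptic curves}, in Arithmetic theory of
elliptic curves, Lecture Notes in Math. 1716, Springer, 1999, 51--144.

\bibitem{Honda}
T.~Honda, \emph{On the theory of commutative formal groups}, J. Math. Soc. Japan
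\textbf{22} (1970), 213--246.

\bibitem{IP}
A.~Iovita and R.~Pollack, \emph{Iwasawa theory of elliptic curves at supersingular
primes over $\Zp$-extensions of number fields}, J. Reine Angew. Math. \textbf{598}
(2006), 71--103.

\bibitem{Kobayashi}
S.~Kobayashi, \emph{Iwasawa theory for elliptic curves at supersingular primes},
Invent. Math. \textbf{152} (2003), 1--36.

\bibitem{Kurihara}
M.~Kurihara, \emph{On the Tate Shafarevich groups over cyclotomic fields of an
elliptic curve with supersingular reduction I}, Invent. Math. \textbf{149} (2002),
195--224.

\bibitem{Milne}
J.~S. Milne, \emph{Arithmetic duality theorems}, second edition, BookSurge, 2006.

\bibitem{Nasybullin}
A.~G. Nasybullin, \emph{Elliptic curves with supersingular reduction over
$\Gamma$-extensions}, Uspehi Mat. Nauk \textbf{32} (1977), 221--222. English
translation by I.~Minevich and F.~Sprung, arXiv:1203.1652.

\bibitem{PR}
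B.~Perrin-Riou, \emph{Th\'eorie d'Iwasawa $p$-adique locale et globale}, Invent.
Math. \textbf{99} (1990), 247--292.

\bibitem{Pollack}
R.~Pollack, \emph{An algebraic version of a theorem of Kurihara}, J. Number Theory
\textbf{110} (2005), 164--177; arXiv:math/0407393.

\bibitem{Silverman}
J.~H. Silverman, \emph{The arithmetic of elliptic curves}, second edition, Graduate
Texts in Math. 106, Springer, 2009.

\bibitem{Sprung}
F.~Sprung, \emph{Iwasawa theory for elliptic curves at supersingular primes: a pair
of main conjectures}, J. Number Theory \textbf{132} (2012), 1483--1506.

\end{thebibliography}

\end{document}
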